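\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\Mab}{M_{\bm\alpha,\bm\beta}(T)}
\newcommand{\half}{\tfrac12}

\begin{document}
\title[Shifted moments beyond the diagonal]{Uniform lower bounds for shifted moments of the Riemann zeta function beyond the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann hypothesis, Curran found the order of the shifted moments of zeta for a fixed number $m$ of shifts and fixed exponents $\beta_k\ge0$. We prove an unconditional lower bound by an explicit Euler product. It is uniform in $m$ and in the exponents, and it allows the exponents to be complex. For a product of $m$ squares at distinct fixed shifts it exceeds the diagonal contribution by a factor $(e^\gamma-o(1))^m$. When all the exponents are large the factor is $(2e^\gamma-o(1))^{\beta_1^2+\cdots+\beta_m^2}$.
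\end{abstract}
\maketitle

\section{Introduction}

For real shifts $|\alpha_k|\le T/2$ and complex exponents $\beta_k$, put
\[
\Mab=\int_T^{2T}\prod_{k=1}^m\big|\zeta(\half+i(t+\alpha_k))^{\beta_k}\big|^2\,dt\in(0,\infty],
\]
where $\log\zeta$ is continued along horizontal lines from $+\infty$. For $\beta_k\ge0$ these moments go back to Chandee \cite{Ch}. In that case Curran \cite{Cu1,Cu2} proved, on the Riemann hypothesis (RH), that
\begin{equation}\label{eq:Curran}
\Mab\asymp_{\bm\beta}T(\log T)^{\beta_1^2+\cdots+\beta_m^2}\prod_{j<k}|\zeta(1+i(\alpha_j-\alpha_k)+1/\log T)|^{2\beta_j\beta_k}.
\end{equation}
Durkan, Karak and Mahatab \cite{DKM} extended the conditional lower bound to Dedekind zeta functions. Unconditional lower bounds of the right order are known for $m=1$ \cite{RS,HS}, and for certain products of a fixed set of $L$-functions \cite{GKT,Ha}.

We prove a lower bound which needs no hypothesis and whose dependence on $m$ and $\bm\beta$ is explicit. Define $a(n)=\sum_k\beta_kn^{-i\alpha_k}$, and write
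\[
\prod_{k\le m}\zeta(s+i\alpha_k)^{\beta_k}=\sum_n\frac{d(n)}{n^s},\qquad
Z_p=\sum_{j\ge0}\frac{|d(p^j)|^2}{p^j},\qquad \A=\prod_pZ_pe^{-|a(p)|^2/p}.
\]
Our bounds are in terms of $B=2+\sum_k|\beta_k|$ and
\[
\Xi(x)=\A\,\inf_{\lambda>0}\,x^\lambda\exp\Big(\sum_p\frac{|a(p)|^2}{p(1+\lambda\log p)}\Big).
\]

\begin{theorem}\label{thm:1}
Let $0<\theta<1$. There are $C$ and $T_0$, depending only on $\theta$, such that if $T\ge T_0$, $|\alpha_k|\le T/2$ and $B\le(\log T)^{1/8}$, then
\begin{align}
\Mab&\ge B^{-C}\,T\,\Xi(T^\theta)&&\text{if all }\beta_k\ge0,\label{eq:pos}\\
\Mab&\ge e^{-CB}\,T\,\Xi(T^\theta)&&\text{for all complex }\beta_k.\label{eq:cx}
\end{align}
\end{theorem}

For large exponents the range of $\theta$ doubles, still unconditionally.

\begin{theorem}\label{thm:2}
Let $0<\theta<2$. There are $b$, $C$ and $T_0$, depending only on $\theta$, such that if $T\ge T_0$, $|\alpha_k|\le T/2$, $B\le(\log T)^{1/8}$ and all $\beta_k\ge b$, then
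\[
\Mab\ge C^{-1}\,T\,\Xi(T^\theta).
\]
On RH this holds whenever all $\beta_k\ge0$, and \eqref{eq:cx} also holds for $\theta<2$.
\end{theorem}

For fixed exponents we obtain the lower bound in \eqref{eq:Curran} without RH and without positivity. In particular, ratios and exponential moments of the argument are included.

\begin{cor}\label{cor:1}
For fixed $\bm\beta\in\mathbb C^m$ and large $T$, uniformly for $|\alpha_k|\le T/2$,
\[
\Mab\gg_{\bm\beta}T(\log T)^{|\beta_1|^2+\cdots+|\beta_m|^2}\prod_{j<k}\big|\zeta(1+i(\alpha_j-\alpha_k)+1/\log T)^{\beta_j\overline{\beta_k}}\big|^2 .
\]
\end{cor}

To measure the size of the constant, fix distinct shifts and compare with the diagonal terms:
\[
\mathfrak g=\liminf_{T\to\infty}\ \Mab\Big/\Big(T\sum_{n\le T}\frac{|d(n)|^2}{n}\Big),\qquad V=\sum_k|\beta_k|^2 .
\]
This ratio has been studied for $m=1$, with the integral taken over $[0,T]$. Conrey and Ghosh \cite{CG} obtained the lower bound $1$ on RH, and Soundararajan \cite{So1} obtained $2$ for integers $\beta_1\ge2$. The improvements of Durkan and Page \cite{DP} are substantial for small integers, but tend to $2$ as $\beta_1\to\infty$. For large real $\beta_1$, Arguin and Creighton \cite{AC} give $e^{-O(V)}$ unconditionally. Our bounds grow exponentially with $V$. Below, $\gamma$ is Euler's constant.

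\begin{cor}\label{cor:2}
Suppose that all $\beta_k\ge1$. Then, uniformly in $m$ and in the distinct shifts,
\[
\mathfrak g\ge(e^\gamma-o(1))^V\ \text{ as }V\to\infty,\qquad
\mathfrak g\ge(2e^\gamma-o(1))^V\ \text{ as }\min_k\beta_k\to\infty .
\]
On RH the second bound holds as $V\to\infty$.
\end{cor}

This falls short of the conjectures of \cite{CFKRS}, which give $\mathfrak g=m!$ when all $\beta_k=1$. As $\theta$ approaches $2$, the frequencies in our proof become as dense as an integral of length $T$ can separate, and we do not know how to go further.

We now describe the proof. Let $\Theta=1$ for Theorem \ref{thm:1} and $\Theta=2$ for Theorem \ref{thm:2}, and set
\[
L=\log T,\qquad\delta=(\Theta-\theta)/100,\qquad X=T^{\delta/4},\qquad I=[5T/4,7T/4].
\]
Unless a subscript says otherwise, implied constants depend only on $\theta$, and $T$ is large in terms of $\theta$. We assume $B\le L^{1/8}$ throughout.

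Let $z_p$ be independent and uniform on the unit circle, with expectation $\Ex$, and extend $z$ multiplicatively to the positive rationals. A \emph{polynomial of height at most $N$} is a sum $A=\sum c(h/k)z(h/k)$ over reduced fractions with $hk\le N$. Heights are submultiplicative. We write $A(t)$ for the value at $z_p=p^{-it}$. As in the resonance method \cite{So2}, a polynomial $R$ with $\Ex|R|^2=1$ gives a probability measure
\[
d\nu=|R(t)|^2dt\Big/\int_I|R(t)|^2dt\qquad\text{on }I .
\]
We shall compare the two functions
\[
u(t)=\Re\sum_k\beta_k\log\zeta(\half+i(t+\alpha_k)),\qquad
\p(t)=\Re P(\half+it),\quad\text{where }P(s)=\sum_{p^j\le X}\frac{a(p^j)}{jp^{js}} .
\]
With the Poisson kernel $\omega_W(h)=\pi^{-1}WL/(W^2+L^2h^2)$, put
\[
U_W(t)=\frac1T+\int_T^{2T}e^{2u(t')}\omega_W(t'-t)\,dt',\qquad
Q_W(t)=\int_\R|\p(t+h)-\p(t)|\,\omega_W(h)\,dh .
\]
The theorems rest on three propositions. The first constructs $R$. The other two bound $\p$ in terms of $U_W$, and so deal with possible zeros off the critical line.

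\begin{prop}\label{prop:R}
There are a polynomial $R$ of height at most $T^{\Theta/2-45\delta}$ with $\Ex|R|^2=1$, and a number $1\le\Lambda\ll B^2$, with the following property. Let $1\le W\le\sqrt L$. Put $E=W+\sqrt{\Lambda W}$ if all $\beta_k\ge0$, and $E=BW$ otherwise. On a set of $\nu$-measure at least $3/4$ we have $Q_W(t)\ll E+\sqrt{\Lambda E}$ and
\[
2\p(t)-\log|R(t)|^2\ge\log\Xi(T^\theta)+\delta\Lambda-O(E+\sqrt{\Lambda E}).
\]
\end{prop}

\begin{prop}\label{prop:zeros}
Let $R$ be any polynomial of height at most $T^{\Theta/2-45\delta}$ with $\Ex|R|^2=1$. The inequality
\[
2\p(t)\le\log U_W(t)+O(Q_W(t)+\Delta)
\]
holds on a set of $\nu$-measure at least $3/4$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Theta=1$, all $\beta_k\ge0$, $W=12\delta^{-1}\log B$ and $\Delta=1$;
\item[(b)] $\Theta=1$, $W=1$ and $\Delta=B$;
\item[(c)] RH holds and $W=\Delta=1$.
\end{enumerate}
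\end{prop}

\begin{prop}\label{prop:large}
Suppose that all $\beta_k\ge b\ge1$ and that $32/\delta\le W\le\sqrt L$. If $t\in I$ and $Q_W(t)\le\delta bW/32$, then
\[
2\p(t)\le\log U_W(t)+2Q_W(t)+2b+1 .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
If $U_W\ge N|R|^2$ on a set of $\nu$-measure at least $1/2$, then Lemma \ref{lem:MV} below gives
\[
1+\Mab\ge\int_IU_W(t)\,dt\ge NT/5 .
\]
Propositions \ref{prop:R} and \ref{prop:zeros} allow
\[
N=\Xi(T^\theta)\exp\big(\delta\Lambda-O(E+\sqrt{\Lambda E}+\Delta)\big).
\]
If $W=1$, then $E\ll B$ and the $O$-term is at most $\delta\Lambda+O(B)$. If all $\beta_k\ge0$ and $\Delta=1$, it is $\ll W+\Lambda^{3/4}W^{1/4}$, and hence at most $\delta\Lambda/2+O(W)$. The additive $1$ is harmless, because $\Xi\ge e^{-B^4}\ge e^{-\sqrt L}$ by Lemma \ref{lem:Xi}. This proves Theorem \ref{thm:1} and the conditional part of Theorem \ref{thm:2}.

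Now let the exponents be positive. In the same way, on the set from Proposition \ref{prop:R},
\[
2\p-2Q_W-\log|R|^2\ge\log\Xi(T^\theta)+\delta\Lambda/2-C_1W,
\]
where $C_1$ depends only on $\theta$. Take $W=32/\delta+\delta\Lambda/(2C_1)$. Then $\Lambda\ll W$, so $Q_W\ll W$ on this set. Thus Proposition \ref{prop:large} applies there once $b$ is large in terms of $\theta$, and it allows $N\gg\Xi(T^\theta)$.
\end{proof}

Section 2 collects some tools and deduces the corollaries. Sections 3, 4 and 5 prove the three propositions in turn.

\section{Preliminary Results}

\begin{lemma}\label{lem:MV}
If $A$ has height at most $T^{1-\delta}$, then $\int_I|A(t)|^2dt=(\half+O(T^{-\delta}))T\,\Ex|A|^2$. In particular, $\int|A|^2d\nu\ll\Ex|AR|^2$ if $R$ and $AR$ have height at most $T^{1-\delta}$.
\end{lemma}

\begin{proof}
The quotient of two distinct fractions of height at most $N$ is some $h/k\ne1$ with $\min(h,k)\le N$. So their logarithms differ by at least $1/(2N)$. The mean value theorem of Montgomery and Vaughan \cite{MV} now gives $\int_I|A|^2=(|I|+O(N))\Ex|A|^2$.
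\end{proof}

The next lemma bounds exponential moments against an arbitrary weight.

\begin{lemma}\label{lem:exp}
Let $R$ have height at most $T$ and $\Ex|R|^2=1$. For $p\le T$ let $q_p$ be a real function of $z_p$ with mean zero and $|q_p|\le b_p$. Then
\[
\Ex\big(e^{\sum q_p}|R|^2\big)\le\exp\Big(9\sum_pb_p^2+6\Big(L\sum_p\frac{b_p^2}{\log p}\Big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
For $0<r<1$ let $\Pi_r$ be the operator on $L^2$ of the circle which multiplies $z^j$ by $r^{|j|}$. We claim that if $q$ has mean zero and $|q|\le b$, then
\begin{equation}\label{eq:local}
\|e^{q/2}\Pi_r\|^2\le\exp(9b^2/(1-r^2)).
\end{equation}
If $b\ge(1-r^2)/4$, the trivial bound $e^b$ suffices. Otherwise write $f=f_0+f_1$, with $f_0$ constant and $f_1$ of mean zero. Since $\Ex e^q\le1+b^2$ and $|e^q-1|\le2b$,
\[
\Ex\big(e^q|\Pi_rf|^2\big)\le(1+b^2)|f_0|^2+4b|f_0|\|f_1\|+\frac{1+r^2}2\|f_1\|^2\le\Big(1+\frac{9b^2}{1-r^2}\Big)\|f\|^2,
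\]
which proves \eqref{eq:local}.

For $y>0$ we have $R=(\bigotimes_p\Pi_{p^{-y}})R'$ with $\|R'\|\le T^y$. Operator norms multiply under tensor products, and $(1-p^{-2y})^{-1}\le1+1/(2y\log p)$. So the logarithm of the required expectation is at most
\[
2yL+9\sum_pb_p^2+\frac9{2y}\sum_p\frac{b_p^2}{\log p}.
\]
It remains to optimise $y$.
\end{proof}

We normalise Fourier transforms by $\psi(x)=\int\hat\psi(y)e^{ixy}dy$. Fix a smooth even probability density $\varphi$ supported on $[-\delta,\delta]$ with $\hat\varphi(y)\ll\exp(-|y|^{9/10})$. Following Ingham \cite{In}, one may take the convolution of the uniform densities on $[-cj^{-21/20},cj^{-21/20}]$, $j\ge1$, for a small $c$. For $0<\kappa\le1$ put
\[
\psi_\kappa=1_{[-1/2,\kappa]}*\varphi .
\]
Then $0\le\psi_\kappa\le1$, with $\psi_\kappa=1$ on $[0,\kappa-\delta]$ and $\psi_\kappa=0$ beyond $\kappa+\delta$. Both $\psi_\kappa$ and $\partial_\kappa\psi_\kappa=\varphi(\cdot-\kappa)$ have Fourier transform $\ll\exp(-|y|^{9/10})$.

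By \cite[Theorem 9.6(B)]{Ti} we have $\int_x^{x+1}|\log\zeta(\half+it)|\,dt\ll\log(|x|+2)$. Hence, for $t\in I$ and $1\le W\le\sqrt L$,
\begin{equation}\label{eq:tail}
\int_{t+h\notin[T,2T]}\big(|u(t+h)|+\sqrt T\big)\,\omega_W(h)\,dh=o(1).
\end{equation}
Let $K\le C_0\omega_W$ be a probability density, with $C_0$ bounded. Applying Jensen's inequality to $\log(T^{-1}+1_{[T,2T]}e^{2u})$ and using \eqref{eq:tail}, we find
\begin{equation}\label{eq:Jensen}
\int_\R2u(t+h)K(h)\,dh\le\log U_W(t)+\log C_0+o(1).
\end{equation}

Finally we estimate $\Xi$.

\begin{lemma}\label{lem:Xi}
For $x\ge1$,
\[
\Xi(x)\ge\exp\Big(-B^4+\sum_{p\le x^{1/B^2}}\frac{|a(p)|^2}p\Big).
\]
For fixed distinct shifts and fixed $\bm\beta\ne0$, as $T\to\infty$,
\[
\Xi(T^\theta)\ge(1+o(1))(\theta e^\gamma)^V\sum_{n\le T}\frac{|d(n)|^2}n .
\]
\end{lemma}

\begin{proof}
Since $Z_p\ge1+|a(p)|^2/p$ and $|a(p)|\le B$, we have $\A\ge e^{-B^4}$. The first claim follows from $(1+\lambda\log p)^{-1}\ge1-\lambda\log p$ and $\sum_{p\le y}(\log p)/p\le\log y$.

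For fixed distinct shifts, the prime number theorem gives $\sum_{p\le x}|a(p)|^2/p=V\log\log x+c+o(1)$ for some $c$. By partial summation, as $\lambda\to0$,
\[
\sum_p\frac{|a(p)|^2}{p(1+\lambda\log p)}=V\log\frac1\lambda+c+o(1),\qquad
\sum_p\frac{|a(p)|^2}{p^{1+\lambda}}=V\log\frac1\lambda+c-\gamma V+o(1).
\]
The first formula gives $\Xi(x)\sim\A e^c(e\log x/V)^V$. The second gives $\sum|d(n)|^2n^{-1-\lambda}\sim\A e^{c-\gamma V}\lambda^{-V}$. By Karamata's Tauberian theorem,
\[
\sum_{n\le T}|d(n)|^2/n\sim\A e^{c-\gamma V}L^V/\Gamma(V+1).
\]
The second claim follows, since $\Gamma(V+1)\ge(V/e)^V$.
\end{proof}

Corollary \ref{cor:1} follows from \eqref{eq:cx}, the first part of the lemma, and the uniform estimate $\sum_{p\le T}p^{-1-i\alpha}=\log\zeta(1+1/L+i\alpha)+O(1)$. Corollary \ref{cor:2} follows from the two theorems and the second part, because $B\le V+2$ when all $\beta_k\ge1$.

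\section{Proof of Proposition \ref{prop:R}}

We want $|R|^2$ to imitate the Euler product for $e^{2u}$, with the factor at $p$ raised to a power $\tau_p\le1$. Optimising the $\tau_p$ produces the factor $e^\gamma$ in Corollary \ref{cor:2}. We build $R$ from the real parts of the prime terms. This halves the logarithm of its typical height, compared with a Dirichlet polynomial. Weights that are polynomials in real parts of prime sums also appear in \cite{AC}.

\subsection{Choice of parameters}
Put $\theta_1=\theta+\delta$ and
\[
\tau_p=\frac1{1+\lambda\log p},\qquad\Sigma(\lambda)=\sum_p\tau_p^2\frac{|a(p)|^2\log p}p\le\frac{B^2}\lambda .
\]
Let $\lambda$ be the least number $\ge1/L$ with $\Sigma(\lambda)\le\theta_1L$, and let $\Lambda=\lambda L$. Then $1\le\Lambda\ll B^2$, and either $\Lambda=1$ or $\Sigma(\lambda)=\theta_1L$. Since $\tau_p-\tau_p^2=\tau_p^2\lambda\log p$,
\begin{equation}\label{eq:value}
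\sum_p(2\tau_p-\tau_p^2)\frac{|a(p)|^2}p=\sum_p\tau_p\frac{|a(p)|^2}p+\lambda\Sigma(\lambda)\ge\log\frac{\Xi(T^\theta)}\A+\delta\Lambda-2 .
\end{equation}
The following lemma controls the error terms. Its use of positivity is what makes them independent of $m$.

\begin{lemma}\label{lem:E}
For $1\le W\le\sqrt L$,
\[
\sum_p\tau_p\frac{|a(p)|^2}p\min\Big(1,\frac{W\log p}L\Big)\ll E .
\]
\end{lemma}

\begin{proof}
Let $\Upsilon(y)=y\sum_p|a(p)|^2p^{-1-y}\log p$. By Cauchy--Schwarz, the square of the sum is at most
\[
\Sigma(\lambda)\sum_p\frac{|a(p)|^2}{p\log p}\min\Big(1,\frac{W\log p}L\Big)^2\ll L\int_0^{W/L}\Upsilon(y)\,dy .
\]
As $\Upsilon\ll B^2$, the sum is always $\ll B\sqrt W$.

Suppose that all $\beta_k\ge0$. The Vinogradov--Korobov bound for $\zeta'/\zeta$ \cite[Theorem 8.29]{IK} gives
\[
\sum_pp^{-1-y-i\alpha}\log p=(y+i\alpha)^{-1}+O(L^{3/4})\qquad(0<y\le1,\ |\alpha|\le T).
\]
Since $B^2\le L^{1/4}$, it follows that
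\[
\Upsilon(y)=\sum_{j,k}\beta_j\beta_k\frac{y^2}{y^2+(\alpha_j-\alpha_k)^2}+O(yL).
\]
The main term is non-decreasing in $y$. So for $y\le\lambda$,
\[
\Upsilon(y)\le\Upsilon(\lambda)+O(\Lambda)\ll\lambda\Sigma(\lambda)+\Lambda\ll\Lambda .
\]
Our sum is therefore $\ll\sqrt{\Lambda W}$ if $W\le\Lambda$. For $W>\Lambda$ it is at most $W/\Lambda$ times its value at $\Lambda$, and so is $\ll W$.
\end{proof}

Let $Y=L^{3/4}$, and let $\sum'$ and $\prod'$ run over $Y<p\le X$. Since $|d(p^j)|\le B^j$, we have $\log Z_p=|a(p)|^2/p+O(B^4/p^2)$ for $p>Y$. We use $2\tau_p-\tau_p^2\le1$ for $p\le Y$, and Lemma \ref{lem:E} for $p>X$. Then \eqref{eq:value} gives
\begin{equation}\label{eq:value2}
\sum_{p\le Y}\log Z_p+\sideset{}{'}\sum(2\tau_p-\tau_p^2)\frac{|a(p)|^2}p\ge\log\Xi(T^\theta)+\delta\Lambda-O(E).
\end{equation}

\subsection{The weight}
For $p\le Y$ consider $\prod_k(1-p^{-1/2-i\alpha_k}z_p)^{-\beta_k}$. Its logarithm is $O(B)$ on $|z_p|\le5/4$. By Cauchy's estimates, its Taylor polynomial of degree $\lfloor L^{1/5}\rfloor$ approximates it on the unit circle with relative error $O(1/L)$. Let $R_0$ be the product of these Taylor polynomials. It has height $\exp(O(L^{1/5}Y))\le T^\delta$, and $\Ex|R_0|^2\asymp\prod_{p\le Y}Z_p$.

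For $Y<p\le X$ put
\[
x_p=\frac{\tau_p\Re(a(p)z_p)}{\sqrt p},\qquad v_p=\Ex x_p^2=\frac{\tau_p^2|a(p)|^2}{2p}.
\]
Then $|x_p|\le\sqrt{2v_p}\le L^{-1/4}$, and since $B^6\le Y$,
\begin{equation}\label{eq:v}
\sideset{}{'}\sum v_p\log p\le\theta_1L/2,\qquad\sideset{}{'}\sum v_p^{3/2}\ll1 .
\end{equation}
Separating the small primes and discarding cubes and higher powers of the others, we have
\begin{equation}\label{eq:P}
2\p=\log|R_0|^2+\sideset{}{'}\sum\frac{2x_p}{\tau_p}+\Re\sum_{Y<p\le\sqrt X}\frac{a(p^2)z_p^2}p+O(1).
\end{equation}

With $\psi=\psi_{\theta_1/2+2\delta}$, and with $n$ running over the divisors of $\prod'p$, define
\begin{equation}\label{eq:R1}
R_1=\sum_n\psi\Big(\frac{\log n}L\Big)\prod_{p\mid n}x_p=\int_\R\hat\psi(y)\sideset{}{'}\prod(1+p^{iy/L}x_p)\,dy .
\end{equation}
The terms of the sum are orthogonal. So $\Ex R_1^2/\prod'(1+v_p)$ is the mean of $\psi(\log n/L)^2$ when each $p$ divides $n$ independently with probability $v_p/(1+v_p)$. By \eqref{eq:v} and Markov's inequality, $\log n\le(\theta_1/2+\delta)L$ with probability at least $\delta$. Therefore
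\begin{equation}\label{eq:norm}
\Ex R_1^2\asymp\sideset{}{'}\prod(1+v_p)\asymp\exp\Big(\sideset{}{'}\sum v_p\Big).
\end{equation}
We take $R=R_0R_1/(\Ex|R_0|^2\,\Ex R_1^2)^{1/2}$. Its height is at most $T^{\theta_1/2+4\delta}\le T^{\Theta/2-45\delta}$.

Although $|R|^2$ is not a product over primes, it is dominated by a mixture of products. Let $\Ex_y$ be the expectation under which the $z_p$, $Y<p\le X$, are independent with densities
\[
\frac{|1+p^{iy/L}x_p|^2}{1+v_p}=\frac{1+2x_p\cos(y\log p/L)+x_p^2}{1+v_p}.
\]
Direct integration gives
\begin{equation}\label{eq:means}
\begin{gathered}
\Ex_yx_p=\frac{2v_p\cos(y\log p/L)}{1+v_p}=2v_p+O\Big(v_p\frac{|y|\log p}L+v_p^2\Big),\\
\Ex_yx_p^2=v_p+O(v_p^2),\qquad\Ex_yz_p^2\ll v_p,\qquad\Ex_y\Im(a(p)z_p)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:var}
Let $f=\sum'f_p(z_p)$, where each $f_p$ is a trigonometric polynomial of degree at most $2$. Then
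\[
\int|f|^2d\nu\ll\sideset{}{'}\sum\|f_p\|_\infty^2+\int_\R|\Ex_yf|^2e^{-|y|^{9/10}}dy .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:MV}, Cauchy--Schwarz in \eqref{eq:R1}, and \eqref{eq:norm}, the left side is $\ll\int|\hat\psi(y)|\,\Ex_y|f|^2dy$. Under $\Ex_y$ the variances of the $f_p$ add.
\end{proof}

\begin{lemma}\label{lem:point}
Outside a set of $\nu$-measure at most $1/12$, we have $\log R_1^2\le\sum'(2x_p-x_p^2)+O(1)$.
\end{lemma}

\begin{proof}
For real $|x|\le1/2$, the identity $|1+e^{i\xi}x|^2=(1+x)^2-2x(1-\cos\xi)$ gives
\[
\log|1+e^{i\xi}x|\le x-\half x^2-(1-\cos\xi)(x-2x^2)+O(|x|^3).
\]
Put $S(r)=\sum'(1-\cos(r\log p/L))(x_p-2x_p^2)$. By \eqref{eq:v} and \eqref{eq:R1},
\begin{equation}\label{eq:R1point}
|R_1|\ll\exp\Big(\sideset{}{'}\sum(x_p-\half x_p^2)\Big)\int_\R e^{|S(r)|-|r|^{9/10}}dr .
\end{equation}
The main terms in \eqref{eq:means} cancel in $\Ex_y(x_p-2x_p^2)$. So $\Ex_yS(r)$ and $\Ex_yS'(r)$ are $O(1+|y|)$ by \eqref{eq:v}. Since $(1-\cos\xi)^2\le2|\xi|$, Lemma \ref{lem:var} and \eqref{eq:v} give
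\[
\int S(r)^2d\nu\ll1+|r|,\qquad\int S'(r)^2d\nu\ll1 .
\]
As $S$ is even and $S(0)=0$, we have $\sup_{|r|\le N}S(r)^2\le2\int_0^N|SS'|$. This has $\nu$-mean $O(N^{3/2})$ for $N\ge1$. Summing over $N=2^j$ shows that $\sup_rS(r)^2(1+|r|)^{-8/5}$ has bounded mean. Outside a set of measure $1/12$ this supremum is bounded, and then so is the integral in \eqref{eq:R1point}.
\end{proof}

\subsection{Completion of the proof}
Put
\[
f=\sideset{}{'}\sum\big(2\lambda(\log p)(x_p-2v_p)+x_p^2-v_p\big)+\Re\sum_{Y<p\le\sqrt X}\frac{a(p^2)z_p^2}p .
\]
By \eqref{eq:P}, \eqref{eq:norm} and Lemma \ref{lem:point}, outside a set of measure $1/12$,
\[
2\p-\log|R|^2\ge\sum_{p\le Y}\log Z_p+\sideset{}{'}\sum\Big(\frac4{\tau_p}-2\Big)v_p+f-O(1).
\]
The two sums here form the left side of \eqref{eq:value2}. Since $\lambda v_p\log p\le\tau_p|a(p)|^2/p$, Lemma \ref{lem:E} and \eqref{eq:means} give
\[
\Ex_yf\ll(1+|y|)E,\qquad\sideset{}{'}\sum\|f_p\|_\infty^2\ll1+\sideset{}{'}\sum(\lambda\log p)^2v_p\ll\Lambda E .
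\]
By Lemma \ref{lem:var}, $f\ll E+\sqrt{\Lambda E}$ outside a further set of measure $1/12$. This proves the lower bound in the proposition.

To bound $Q_W$, let
\[
D(h)=\sideset{}{'}\sum\tau_p\frac{|a(p)|^2}p(1-\cos(h\log p)).
\]
As $\int\cos(h\log p)\,\omega_W(h)\,dh=p^{-W/L}$, Lemma \ref{lem:E} gives $\int D\,\omega_W\ll E$. The primes $p>Y$ contribute $\Re\sum'a(p)z_p(p^{-ih}-1)/\sqrt p$ to $\p(t+h)-\p(t)$. By \eqref{eq:means}, this has $\Ex_y$-mean $O(D(h))$. The squared suprema of its terms sum to $O(\Lambda D(h))$, because $\tau_p^{-1}\le2\Lambda$. So by Lemma \ref{lem:var} its $L^1(\nu)$ norm is $\ll D(h)+\sqrt{\Lambda D(h)}$.

The squares of these primes contribute $O(1)$ in $L^1(\nu)$ by the same lemma, and their higher powers contribute $O(1)$ pointwise. The powers of the primes $p\le Y$ contribute $O(B\sqrt Y\min(1,|h|))$, whose integral against $\omega_W$ is $O(W)$. Hence $\int Q_W\,d\nu\ll E+\sqrt{\Lambda E}$. Discarding a third set of measure $1/12$ completes the proof. \qed

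\section{Proof of Proposition \ref{prop:zeros}}

\subsection{A weighted zero density estimate}
In this subsection $\Theta=1$. We prove a version of Selberg's density theorem \cite{Se} for the measure $\nu$. Let
\[
\M(s)=\sum_n\frac{\mu(n)}{n^s}\psi_{2\delta}\Big(\frac{\log n}L\Big),\qquad G(s)=\frac{s-1}s\zeta(s)\M(s).
\]
For $\Re s\ge1/2$ the function $G$ is analytic and $O(T|s|)$. On the critical line $|G|=|\zeta\M|$. For a class of much shorter weights, an estimate like the next one is proved in \cite{AC}.

\begin{lemma}\label{lem:moll}
For $|h|\le T$ we have $\int|G(\half+i(t+h))|^2d\nu(t)\ll1$.
\end{lemma}

\begin{proof}
Let $t'=t+h\in[T/4,3T]$ and $s=\half+it'$. For $2\pi xy=t'$ and $x,y\ge1$, the approximate functional equation \cite[Theorem 4.13]{Ti} reads
\[
\zeta(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+O(x^{-1/2}L+y^{-1/2}),\qquad|\chi(s)|=1 .
\]
Write $\sqrt{t'/2\pi}=T^{\kappa_0}$, so that $\kappa_0\in[\half-\delta,\half]$. Take $x=T^{\kappa_0+\xi}$ and average against $\varphi(\xi)$. With $D_\kappa(s)=\sum_n\psi_\kappa(\log n/L)n^{-s}$, we get
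\[
|\zeta(s)|\le2|D_{\kappa_0}(s)|+O(T^{-1/5})\le2|D_{1/2}(s)|+2\int_{1/2-\delta}^{1/2}|\partial_\kappa D_\kappa(s)|\,d\kappa+O(T^{-1/5}).
\]
The error is negligible because $\M(s)\ll T^{3\delta/2}$.

Let $D$ be $D_{1/2}$ or one of the $\partial_\kappa D_\kappa$, and let $\psi$ be its cutoff. Regard $D$ and $\M$ as polynomials in $z_p=p^{-it}$. Then $D\M R$ has height at most $T^{1-41\delta}$, so by Lemma \ref{lem:MV} it suffices to show that $\Ex|D\M R|^2\ll1$. Now
\[
D\M=\iint\hat\psi(y)\hat\psi_{2\delta}(y')\prod_{p\le T}\frac{1-z_pp^{-1/2-ih+iy'/L}}{1-z_pp^{-1/2-ih+iy/L}}\,dy\,dy' .
\]
The squared modulus of the factor at $p$ is $e^{q_p}$, where $q_p$ has mean zero and
\[
|q_p|\le b_p\ll p^{-1/2}\min(1,|y-y'|\log p/L).
\]
Chebyshev's estimates give $\sum b_p^2\ll|y-y'|^{1/2}$ and $L\sum b_p^2/\log p\ll|y-y'|$. By Minkowski's inequality and Lemma \ref{lem:exp},
\[
(\Ex|D\M R|^2)^{1/2}\ll\iint\exp\big(-|y|^{9/10}-|y'|^{9/10}+O(|y-y'|^{1/2})\big)\,dy\,dy'\ll1.\qedhere
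\]
\end{proof}

Write the zeros of $\zeta$ to the right of the critical line as $\rho=\half+\eta_\rho/L+it_\rho$, with multiplicity.

\begin{lemma}\label{lem:density}
For $|h|\le4T/5$,
\[
\int\sum_{|t_\rho-t-h|\le1/L}\eta_\rho e^{\delta\eta_\rho/3}\,d\nu(t)\ll1 .
\]
\end{lemma}

\begin{proof}
The Dirichlet series of $\zeta\M-1$ is supported on $n>T^\delta$. So $G(2+it')-1\ll T^{-3\delta/4}$ for $t'\ge T/4$. For $|h'|\le9T/10$, apply the three lines theorem to the $L^2(\nu)$-valued function $s\mapsto e^{(s-ih')^2}(G(s+it)-1)$ on $1/2\le\Re s\le2$. The Gaussian factor makes the range $|\Im s|>T$ negligible, and Lemma \ref{lem:moll} covers the rest of the left edge. We obtain
\begin{equation}\label{eq:decay}
\int|G(\sigma+i(t+h'))-1|^2d\nu(t)\ll T^{-\delta(\sigma-1/2)}\qquad(\half\le\sigma\le2).
\end{equation}

Let $\eta^*(t)$ be the largest $\eta_\rho$ in the sum, or $0$ if the sum is empty. Suppose that $j\le\eta^*<j+1$ with $j\ge1$. Then $|G-1|^2$ has mean at least $1$ on the disc of radius $1/L$ about the corresponding zero. This disc lies in the box
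\[
j-1\le L(\Re s-\half)\le j+2,\qquad|\Im s-t-h|\le2/L .
\]
Integrating \eqref{eq:decay} over the box gives $\nu(j\le\eta^*<j+1)\ll e^{-\delta j}$.

Next let $s_j=\half+j/L+i(t+h)$, and let $J(t)$ be the least $j\ge1$ with $|G(s_j)|\ge1/2$. The Dirichlet series shows that $J\le\lceil L\rceil$, and \eqref{eq:decay} gives $\nu(J=j)\ll e^{-\delta j}$. The Poisson--Jensen inequality for the half-plane states that
\[
\log|G(s_j)|+\sum_\rho\log\Big|\frac{s_j-1+\bar\rho}{s_j-\rho}\Big|\le I_j:=\int_\R\log^+|G(\half+i(t+h+h'))|\,\omega_j(h')\,dh' .
\]
Every term of the sum is positive. A term with $|t_\rho-t-h|\le1/L$ is at least
\[
\frac{2j\eta_\rho}{(j+\eta_\rho)^2+1}\ge\frac{\eta_\rho}{j(1+\eta_\rho)^2}.
\]
Taking $j=J$, we see that the sum in the lemma is at most
\[
J(1+I_J)\cdot(1+\eta^*)^2e^{\delta\eta^*/3}.
\]
The second factor is bounded in $L^2(\nu)$ by the tail estimate for $\eta^*$. Also $\int I_j^4\,d\nu\ll1$ for $j\le\lceil L\rceil$, by Lemma \ref{lem:moll} for $|h'|\le T/5$ and the trivial bound for $G$ elsewhere. Hence
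\[
\int J^2(1+I_J)^2d\nu\ll\sum_jj^2\,\nu(J=j)^{1/2}\ll1 .
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Completion of the proof}
Let $F(h)=2\sin^2(\half h\log X)/(\pi h^2\log X)$ be the Fej\'er kernel. It is a probability density, and $F(h-ix)\ll X^x\omega_1(h)$ for $x\ge0$. Put $W_0=W$ in case (a) and $W_0=0$ otherwise, and let $\sigma_0=\half+W_0/L$. We use the convolution formula of Selberg and Tsang \cite[Lemma 5]{Ts}:
\begin{align*}
\int_\R F(h)\log\zeta(\sigma_0+i(t'+h))\,dh&=\sum_{p^j\le X}\frac{1-\log p^j/\log X}{jp^{j(\sigma_0+it')}}-2\pi\int_0^{1-\sigma_0}F(-t'-ix)\,dx\\
&\quad+2\pi\sum_{\Re\rho>\sigma_0}\int_0^{\Re\rho-\sigma_0}F(t_\rho-t'-ix)\,dx .
\end{align*}
It is obtained by moving the line of integration to $\Re s=2$, with horizontal cuts ending at the zeros and at the pole. For $t'=t+\alpha_k$, the last two terms are
\[
\ll\mathcal Z_k(t):=T^{-1/2}+\sum_{\eta_\rho>W_0}\frac{\eta_\rho e^{\delta\eta_\rho/4}}{1+L^2(t_\rho-t-\alpha_k)^2}.
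\]
The zeros with $|t_\rho-t-\alpha_k|>T/4$ contribute $O(T^{-1/2})$. In cases (a) and (b) we treat the others by Lemma \ref{lem:density}, with $h\in\alpha_k+L^{-1}\mathbb Z$. This gives $\int\mathcal Z_k\,d\nu\ll e^{-\delta W_0/12}$. In case (c) the sum is empty. So in every case
\[
\sum_k|\beta_k|\mathcal Z_k(t)\ll\Delta
\]
on a set of $\nu$-measure at least $3/4$. Let $t$ lie in this set.

Put $K=F*\omega_W$ in case (a) and $K=F$ otherwise. Since $\omega_1*\omega_W=\omega_{W+1}\le2\omega_W$, we have $K\ll\omega_W$. Multiply the convolution formula by $\beta_k$, sum over $k$ and take real parts. The right side becomes
\[
\int_\R\p(t+h)K(h)\,dh+O(\Delta)=\p(t)+O(Q_W(t)+\Delta).
\]
In cases (b) and (c) the left side is $\int u(t+h)K(h)\,dh$. In case (a) it is at most this integral plus $O(B/T)$. Indeed, $\beta_k\ge0$, and $\log|\zeta(s)(s-1)/s|$ is at most the Poisson integral of its values on the critical line. The proposition now follows from \eqref{eq:Jensen}. \qed

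\section{Proof of Proposition \ref{prop:large}}

When $\Theta=2$, the weight is too long for Lemma \ref{lem:moll}. Instead, as in the convexity method of Heath-Brown \cite{HB}, we carry information leftwards from the region of absolute convergence. To allow exponents with irrational ratios, we work with the gradient of the logarithm of the product. We control it by an inequality of Schwarz--Pick type.

\begin{lemma}\label{lem:SP}
Write $w=x+iy$. Let $v$ be harmonic on $x>0$ apart from a discrete set of points $\rho$, near each of which $v-m_\rho\log|w-\rho|$ is harmonic for some real $m_\rho\ge1$. Suppose that $v\le H$, where $H\ge0$ is harmonic, and that $(|v|+|\nabla v|)e^x$ is bounded on some right half-plane. If $x_0\ge5$ and $H(x_0)\le x_0/4$, then $v(x_0)\ge-1$.
\end{lemma}

\begin{proof}
The Riesz decomposition gives $H-v=H_1+\sum m_\rho g_\rho$, where $H_1\ge0$ is harmonic and $g_\rho=\log|(w+\bar\rho)/(w-\rho)|$. Harnack's inequality gives $|\nabla H|\le H/x$ and $|\nabla H_1|\le H_1/x$. A calculation gives $|\nabla g_\rho|=(\sinh g_\rho)/x$. Since $m_\rho\ge1$ and $\sinh$ is convex on $[0,\infty)$,
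\[
x|\nabla(H-v)|\le H_1+\sum_\rho m_\rho\sinh g_\rho\le\sinh(H-v).
\]
Hence $xe^{v-H}|\nabla v|\le\half+H\le e^H$.

The function $\phi=v-2H+\log|\nabla v|$ is subharmonic or identically $-\infty$. This is because $v_x-iv_y$ is meromorphic, its only poles are simple poles at the points $\rho$, and $m_\rho\ge1$. We have just shown that $\phi\le0$ for $x\ge1$. By hypothesis, $\phi+x$ is then bounded above on that half-plane. The Phragm\'en--Lindel\"of principle gives $\phi\le1-x$ for $x\ge1$.

On the real axis $H(x)/x$ is non-increasing, so $H(x)\le x/4$ for $x\ge x_0$. Thus the locally Lipschitz function $e^{v(x)}$ has derivative at most $e^{\phi+2H}\le e^{1-x/2}$ in absolute value there. It tends to $1$ at infinity, so
\[
|e^{v(x_0)}-1|\le2e^{1-x_0/2}<\half.\qedhere
\]
\end{proof}

To remove the pole, let
\[
\zeta^*(s)=\zeta(s)\Big(1-\frac{X^{1-s}}s\Big),\qquad u^*(s)=\sum_k\beta_k\log|\zeta^*(s+i\alpha_k)| .
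\]
The function $\zeta^*$ is analytic and of polynomial growth for $\Re s\ge1/2$. On the critical line $\log|\zeta^*|\le\log|\zeta|+\sqrt X/|s|$, so
\begin{equation}\label{eq:star}
\int_\R\big(u^*(\half+i(t+h))-u(t+h)\big)^+\omega_W(h)\,dh\ll B\sqrt X/T=o(1).
\end{equation}
Put
\[
v(w)=\frac{u^*(s)-\Re P(s)}b,\qquad s=\half+it+\frac w{\log X},
\]
and let $H$ be the Poisson integral of the boundary values of $v^+$. Then $v\le H$, since $v$ is subharmonic and $v^+$ grows at most logarithmically. Each $m_\rho$ is at least $\min_k\beta_k/b\ge1$. For $\Re s\ge3$,
\[
\sum_k\beta_k\log\zeta^*(s+i\alpha_k)-P(s)=O_T(X^{-\Re s}),
\]
and Cauchy's estimate gives the same bound for the derivative when $\Re s\ge4$. So the decay hypothesis of Lemma \ref{lem:SP} holds.

Take $x_0=\delta W/4\ge8$, which corresponds to $s_0=\half+W/L+it$. We may assume that $U_W(t)\le e^{2\p(t)}$, since otherwise there is nothing to prove. We use $r^+\le\half e^{2r}$ and $|\p|\le\sqrt T$, together with \eqref{eq:tail} and \eqref{eq:star}. These give
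\[
bH(x_0)\le\half e^{-2\p(t)}U_W(t)+Q_W(t)+o(1)\le1+\frac{bx_0}8\le\frac{bx_0}4 .
\]
By Lemma \ref{lem:SP},
\[
u^*(s_0)\ge\Re P(s_0)-b\ge\p(t)-Q_W(t)-b .
\]
On the other hand, $u^*(s_0)$ is at most the Poisson integral of the boundary values of $u^*$. So \eqref{eq:star} and \eqref{eq:Jensen} give $2u^*(s_0)\le\log U_W(t)+o(1)$. This proves Proposition \ref{prop:large}, and completes the proof of both theorems. \qed

\end{document}
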